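\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definitioni}[theoremi]{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\evp}{\mathrm{evp}}
\newcommand{\E}{\mathbb E_\infty}
\newcommand{\Z}{\mathbf Z}
\newcommand{\mM}{\mathcal M}
\newcommand{\mU}{\mathcal U}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\sO}{\mathcal O}
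\newcommand{\Mell}{\mathcal M^{\mathrm{or}}_{\mathrm{Ell}}}
\newcommand{\Mbar}{\overline{\mathcal M}{}^{\mathrm{or}}_{\mathrm{Ell}}}
\newcommand{\hG}{\mathrm hG}

\title{Even periodization without the smash product theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Gregoric's computation of the even periodizations of $\mathrm{TMF}$, $\mathrm{Tmf}$, $\mathrm{KO}$, and the other ring spectra on his list. Earlier proofs for topological modular forms pass through Mathew--Meier affineness, and hence through the smash product and nilpotence theorems. We replace these by a one-page argument with a Young symmetrizer. We also determine in which sense the item on the $L_n$-local sphere is correct.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The \textit{even periodization} of Gregoric \cite{Gre} is a geometric form of the even filtration of Hahn--Raksit--Wilson \cite{HRW}. Its most striking computation says that the moduli stack of oriented elliptic curves can be rebuilt from its ring of functions $\mathrm{TMF}$.

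The difficulty in that computation is an exchange of a limit with a colimit. The ring $\mathrm{TMF}$ is an infinite limit of elliptic spectra, and one has to show that this limit commutes with smashing with complex bordism. The existing proofs \cite{Gre}, \cite{BDL} show that it commutes with smashing with \textit{every} spectrum. For this they use the Hopkins--Ravenel smash product theorem, whose proof rests on the thick subcategory theorem and so on the nilpotence theorem.

We observe that the case of complex bordism is much easier than the general one. The obstruction to the exchange is then a module over complex bordism. The vanishing of such a module can be tested against any nonzero finite complex with even cells, simply because that complex has free bordism homology. No classification of thick subcategories is required.

\subsection{Summary of results}

We work with \textit{spectral stacks} in the sense of \cite{Gre}: accessible fpqc sheaves of anima on the $\infty$-category $\CAlg$ of all $\E$-rings, connective or not.

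\begin{definitioni}[\cite{Gre}]
The \textit{even periodization} $\mX^\evp$ of a spectral stack $\mX$ is the colimit of the affines $\Spec(A)$, indexed by all maps $\Spec(A)\to\mX$ with $A$ even periodic.
\end{definitioni}

The result that we reprove is the first theorem in the introduction of \cite{Gre}.

\begin{theoremi}\label{main}
There are canonical equivalences of spectral stacks
\begin{align}
\Spec(\mathbf S)^\evp&\simeq \mM,\label{i1}\\
\Spec(L_n^f\mathbf S)^\evp\simeq\Spec(L_n\mathbf S)^\evp&\simeq(\mM^{\le n})^\evp,\label{i2}\\
\Spec(\mathrm{TMF})^\evp&\simeq\Mell,\label{i3}\\
\Spec(\mathrm{Tmf})^\evp&\simeq\Mbar,\label{i4}\\
\Spec(\mathrm{KO})^\evp&\simeq\Spec(\mathrm{KU})/\mathrm C_2,\label{i5}\\
\Spec(\MU)^\evp&\simeq\Spec(\MUP)/\mathbf G_m,\label{i6}\\
\Spec(\Z)^\evp&\simeq\Spec(\Z[\beta^{\pm1}])/\mathbf G_m.\label{i7}
\end{align}
The right-hand sides are as follows.
\begin{itemize}
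\item The anima $\mM(A)$ is contractible if $A$ is complex periodic, and empty otherwise. The substack $\mM^{\le n}\subseteq\mM$ is cut out by asking that $A$ be $L_n$-local.
\item $\Mell$ is the moduli stack of oriented elliptic curves, and $\Mbar$ is its compactification. The group $\mathrm C_2$ acts on $\mathrm{KU}$ by conjugation.
\item The group $\mathbf G_m=\Spec(\mathbf S[\Z])$ acts through the gradings on the Thom spectrum $\MUP=\bigoplus_{i\in\Z}\Sigma^{2i}\MU$ and on $\Z[\beta^{\pm1}]=\Z\otimes_\MU\MUP$.
\end{itemize}
\end{theoremi}

In \cite{Gre}, the last term of \eqref{i2} is written $\mM^{\le n}$. This agrees with our statement if $\mM^{\le n}$ is read as a sheaf on even periodic rings. If it is read as a sheaf on all $\E$-rings, the assertion is true for even $n$ and false for odd $n$. We prove both claims in Proposition \ref{Ln}; see also Remark \ref{height}.

Items \eqref{i1}, \eqref{i2}, \eqref{i6} and \eqref{i7} follow quickly from classical facts about $\MU$. The substance lies in \eqref{i3}--\eqref{i5}, which we derive from the following result.

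\begin{theoremi}\label{key}
Let a finite group $G$ act on an even periodic $\E$-ring $R$. If the induced action on $\Spec(\pi_0(R\otimes\MUP))$ is free, then the canonical map
$$
R^{\hG}\otimes\MUP\to(R\otimes\MUP)^{\hG}
$$
is an equivalence.
\end{theoremi}

No assumption of bounded height, Landweber exactness or noetherianity is made. Freeness lets us embed the regular representation $R[G]$ into $R\otimes F$, for a finite complex $F$ with $m$ even cells. The quotient $N$ has rank less than $m$, and the obstruction to the theorem cannot tell $N$ apart from $R\otimes F$. A Young symmetrizer which vanishes in rank less than $m$, but not in rank $m$, then forces the obstruction to be zero.

Granting the existence of the stacks involved, the proof of \eqref{i3}--\eqref{i5} uses only the basic theory of complex orientations and of spectral Deligne--Mumford stacks, the hook length formula, and textbook facts about elliptic curves. It involves no chromatic localization, no spectral sequence, and no description of quasi-coherent sheaves on these stacks.

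\subsection{Related work}

In \cite[Section 4.8]{Gre}, item \eqref{i3} is deduced from the equivalence $\mathrm{QCoh}(\Mell)\simeq\Mod_{\mathrm{TMF}}$ of Mathew--Meier \cite{MM}. Balderrama--Davies--Linskens \cite{BDL} have since given a streamlined proof of that equivalence and a general reconstruction theorem containing \eqref{i3} and \eqref{i5}. Theirs is the simplest earlier proof that we know. Its deduction is short, and, as they point out, all of its computational content sits in the smash product theorem. That is the input we remove. In return we prove only Theorem \ref{main}, and not the affineness theorem.

For \eqref{i4}, \cite{Gre} indicates a modification of the argument for \eqref{i3}, which is also said to give $\Mbar\simeq\Spec(\mathrm{Tmf})\times\mM$. The latter is false, since $\Mbar$ is not affine over $\mM$ \cite[Section 1.1]{BDL}. So \eqref{i4} is not covered by the reconstruction theorem of \cite{BDL}, and its proof has to use evenness. We do so in Lemma \ref{two}.

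Applying Young symmetrizers to smash powers of finite complexes is an idea of Jeff Smith, and Lemma \ref{young} is a form of his construction; see \cite[Appendix C]{Rav} and \cite[Section 6]{KL}. It is also one ingredient in the proof of the smash product theorem \cite[Chapter 8]{Rav}. Our point is that here it suffices by itself. The closest relative of Theorem \ref{key} is the use of Smith's complexes for finite groups acting on Morava $E$-theory by Meier--Naumann--Noel \cite[Appendix B]{CMNN}. Finite even complexes play a similar role in the Wood-type theorems of \cite{Mat} and \cite{Car}. The Weierstrass computation in Lemma \ref{coordinates} is well known in the theory of $\mathrm{tmf}$; compare \cite{Rezk} and the proof of \cite[Theorem 7.2]{MM}. Our arguments for \eqref{i1}, \eqref{i6} and \eqref{i7} are condensed versions of Gregoric's.

\subsection{Notation and terminology}

An $\E$-ring $A$ is \textit{weakly $2$-periodic} if $\Sigma^2A$ is a locally free $A$-module of rank one. It is then called \textit{even periodic} if it is also even, meaning that its odd homotopy groups vanish, and \textit{complex periodic} if it is also complex orientable. Even rings are complex orientable. Flatness is meant as in \cite{SAG}, so a flat algebra over an even periodic ring is even periodic. We write $\sO(\mX)$ for the $\E$-ring of functions on $\mX$, and $\mX^\heartsuit$ for its underlying classical stack.

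We use two standard facts about complex bordism \cite[Part II]{Ada}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} If $A$ is complex periodic, then the $A$-module $A\otimes\MUP$ is a sum of even shifts of $A$, with the unit as one summand. Hence $A\to A\otimes\MUP$ is faithfully flat and has an $A$-linear retraction.
\item\label{B2} If $A$ is even periodic, then $\Spec(\pi_0(A\otimes\MUP))$ is, naturally in $A$, the scheme of coordinates on the formal group $\mathrm{Spf}(A^0(\mathbf{CP}^\infty))$.
\end{enumerate}

\section{Recognizing even periodizations}

\subsection{Even periodic atlases}

All seven computations go through the same criterion.

\begin{definition}
An \textit{even periodic atlas} of a spectral stack $\mX$ is a map $\Spec(B^0)\to\mX$ which is fpqc-locally surjective, and whose \v Cech nerve is of the form $\Spec(B^\bullet)$ with every $B^i$ even periodic.
\end{definition}

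\begin{lemma}\label{criterion}
Suppose that $\mX$ has an even periodic atlas, and that $\mX\to\mY$ induces an equivalence $\mX(A)\simeq\mY(A)$ for every even periodic $A$. Then $\mX\simeq\mY^\evp$ over $\mY$.
\end{lemma}

\begin{proof}
The colimits defining $\mX^\evp$ and $\mY^\evp$ have the same diagram, so it suffices to show that $\mX^\evp\to\mX$ is an equivalence. Write $r$ for restriction of functors to even periodic rings. Faithfully flat extensions of such rings are even periodic, so $r\Spec(B^0)\to r\mX$ is still locally surjective. Its \v Cech nerve is $r\Spec(B^\bullet)$. For any spectral stack $\mZ$, the functor $r\mZ$ is a sheaf, and therefore
$$
\Map(\mX^\evp,\mZ)\simeq\Map(r\mX,r\mZ)\simeq\varprojlim_{\mathbf\Delta}\mZ(B^\bullet)\simeq\Map(\mX,\mZ).\qedhere
$$
\end{proof}

\subsection{The sphere, complex bordism and the integers}

\begin{proof}[Proof of \eqref{i1}]
The map $\Spec(\MUP)\to\mM$ is locally surjective by \ref{B1}. Its \v Cech nerve is $\Spec(\MUP^{\otimes(\bullet+1)})$, so it is an even periodic atlas. Both $\mM$ and $\Spec(\mathbf S)$ are contractible on even periodic rings, and Lemma \ref{criterion} applies.
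\end{proof}

\begin{proof}[Proof of \eqref{i6} and \eqref{i7}]
Let $R$ be any even $\E$-algebra over $\MU$, and let $P=R\otimes_\MU\MUP$, with graded pieces $P_i=\Sigma^{2i}R$. The multiplications $P_i\otimes_RP_j\to P_{i+j}$ are equivalences, so the coaction induces an equivalence $P\otimes_RP\simeq P[\Z]$. The action groupoid of $\mathbf G_m$ on $\Spec(P)$ is thus the \v Cech nerve of $\Spec(P)\to\Spec(R)$.

It follows that $\Spec(P)$ is an even periodic atlas of $\Spec(P)/\mathbf G_m$, and that this quotient is the subsheaf of $\Spec(R)$ consisting of the maps $R\to A$ which extend to $P$ fpqc-locally. Every map to an even periodic $A$ does so, because $A\otimes_RP=\bigoplus_i\Sigma^{2i}A$ is faithfully flat over $A$. Now apply Lemma \ref{criterion}, and take $R=\MU$ or $R=\Z$.
\end{proof}

\subsection{The $L_n$-local sphere}

Fix a prime $p=v_0$. We need two classical facts, neither of which is used outside this subsection. First, $L_n^f$ is smashing \cite{Mil}. Second, for every $\MU$-module $M$ we have
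\begin{equation}\label{cech}
L_n^fM\simeq L_nM\simeq\varprojlim_{\emptyset\ne I\subseteq\{0,\dots,n\}}M_{(p)}[v_i^{-1}:i\in I];
\end{equation}
see \cite{Rav84}, \cite{RavT} and \cite{GM}.

\begin{prop}\label{Ln}
The equivalences \eqref{i2} hold for all $n$. Moreover, $(\mM^{\le n})^\evp\simeq\mM^{\le n}$ if and only if $n$ is even.
\end{prop}

\begin{proof}
Let $A$ be complex periodic. If $A$ is $L_n$-local, then it is also $L_n^f$-local, so $\Map_\CAlg(L_n\mathbf S,A)$ and $\Map_\CAlg(L_n^f\mathbf S,A)$ are contractible. Conversely, suppose that one of them is nonempty. Then $A$ is an $L_n^f\mathbf S$-algebra, so $A\otimes\MUP$ is $L_n^f$-local. It is $L_n$-local by \eqref{cech}, and so is its retract $A$. Hence $\Spec(L_n^f\mathbf S)$, $\Spec(L_n\mathbf S)$ and $\mM^{\le n}$ agree on complex periodic rings, which gives \eqref{i2}.

Put $Q=L_n\MUP\simeq L_n^f\mathbf S\otimes\MUP$, so that $A\otimes Q\simeq A\otimes\MUP$ for $L_n$-local $A$. We claim that $Q$ is even exactly when $n$ is even. This is clear for $n=0$. For $n\ge1$, the sequence $v_0,\dots,v_n$ is regular in $L=\pi_0(\MUP_{(p)})$. The \v Cech complex of \eqref{cech} therefore has cohomology $L$ in degree $0$, a nonzero group in degree $n$, and nothing else. The classes in degree $0$ lift to $\MUP_{(p)}$, so there are no differentials, and the claim follows.

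If $n$ is even, then $\Spec(Q)\to\mM^{\le n}$ is an even periodic atlas by \ref{B1}, and Lemma \ref{criterion} applies. Conversely, suppose that $(\mM^{\le n})^\evp\simeq\mM^{\le n}$. The $Q$-point of this colimit lifts locally to one of its terms. So there are a faithfully flat map $Q\to B$ and a map $A\to B$, with $A$ even periodic and $L_n$-local. The inclusion of the second factor $Q\to B\otimes Q$ is faithfully flat, being the composite of $Q\to Q\otimes Q\to B\otimes Q$. It also factors through the even ring $A\otimes Q$. Thus $Q$ is even, and so is $n$.
\end{proof}

\begin{remark}\label{height}
In \cite{Gre}, $\mM^{\le n}$ is also described as the open substack of $\mM$ where the formal group has height at most $n$, that is, where $v_0,\dots,v_n$ generate the unit ideal. This is stronger than $L_n$-locality, and for $n\ge2$ that open substack is not $\Spec(L_n\mathbf S)^\evp$. Indeed, the computation above shows that $L_2\MUP$ is even periodic and gives an $L$-algebra map $\pi_0(L_2\MUP)\to L$. So $L_2\MUP$ is a point of $\Spec(L_n\mathbf S)^\evp$ whose formal group has unbounded height.
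\end{remark}

\section{Complex bordism of homotopy fixed points}

This section proves Theorem \ref{key}.

\subsection{Young symmetrizers}

\begin{lemma}\label{young}
Let $m\ge1$ and let $p$ be a prime. There are an integer $k\ge1$, an integer $h$ prime to $p$, and an element $c\in\Z[\Sigma_k]$ such that:
\begin{enumerate}[label=(\alph*)]
\item $c^2=hc$;
\item $c$ acts as zero on $V^{\otimes k}$ for every finitely generated projective module $V$ of rank less than $m$ over a commutative ring;
\item $c$ does not act as zero on $(\Z^m)^{\otimes k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the Young diagram whose $m$ rows have lengths $(p-1)m,\dots,(p-1)2,\,p-1$, and let $k$ be its number of boxes. Let $c=\sum_{\sigma,\tau}\mathrm{sgn}(\tau)\,\sigma\tau$, where $\sigma$ ranges over the permutations preserving each row and $\tau$ over those preserving each column. Then $c^2=hc$, where $h$ is the product of the hook lengths \cite[Lemma 4.26 and 4.12]{FH}. A box with $\ell$ boxes below it has $(p-1)\ell+a$ boxes to its right, for some $0\le a\le p-2$. Its hook length is $p\ell+a+1$, which is prime to $p$.

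For (b) we may localize and assume $V$ free. In any basis tensor, two of the $m$ entries in the first column coincide, so the alternating sum over $\tau$ kills it. For (c), let $w$ be the basis tensor with the $i$-th basis vector in every box of the $i$-th row. Then $\sigma\tau w=w$ exactly when $\tau=1$, so the coefficient of $w$ in $cw$ is positive.
\end{proof}

\subsection{Free actions}

We call the action of a finite group $G$ on an affine scheme $T=\Spec(S)$ \textit{free} if the action map $G\times T\to T\times T$ is a closed immersion. Then $S\otimes_\Z S\to\prod_GS$ is surjective. So, as in the Galois theory of rings \cite{CHR}, there are $x_1,\dots,x_d,y_1,\dots,y_d\in S$ with
\begin{equation}\label{galois}
\sum_ix_i\,g(y_i)=\begin{cases}1&\text{if }g=1,\\0&\text{if }g\ne1.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{key}]
We may assume $R\neq0$. For a spectrum $M$ with a $G$-action, set
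$$
C(M)=\mathrm{cofib}\big(M^{\hG}\otimes\MUP\to(M\otimes\MUP)^{\hG}\big).
$$
This is an exact functor $\Sp^{\mathrm BG}\to\Mod_\MUP$, and we must show that $C(R)=0$.

We work in the symmetric monoidal $\infty$-category $\Mod_R(\Sp^{\mathrm BG})$, and write $R[G]=R\otimes\Sigma^\infty_+G$. For any object $M$, the object $R[G]\otimes_RM\simeq\Sigma^\infty_+G\otimes M$ is coinduced from the trivial group, as $G$ is finite. For it, the map defining $C$ is the identity of $M\otimes\MUP$. Hence
\begin{equation}\label{induced}
C(R[G]\otimes_RM)=0.
\end{equation}

\textit{Step 1: Embedding the regular representation.}
Choose $x_i,y_i$ in $S=\pi_0(R\otimes\MUP)$ as in \eqref{galois}. The spectrum $\MUP^{\oplus d}$ is a filtered colimit of finite spectra with even cells. So the tuple $(y_i)\in S^d$ lifts to a class $y\in\pi_0(R\otimes F)$ for one such spectrum $F$, with $m$ cells, say. Since $R$ is even, the underlying $R$-module of $R\otimes F$ is a sum of $m$ even shifts of $R$.

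The class $y$ determines an equivariant $R$-linear map $j:R[G]\to R\otimes F$, sending the basis element $[g]$ to $g(y)$. By \ref{B1}, there is a $\pi_0(R)$-linear map $\rho:S\to\pi_0(R)$ with $\rho(1)=1$. For $g'\in G$, consider the $\pi_0(R)$-linear functional
$$
\pi_0(R\otimes F)\to S^d\to\pi_0(R),\qquad(s_i)\mapsto\rho\Big(\sum_ig'(x_i)\,s_i\Big).
$$
By \eqref{galois}, it sends $g(y)$ to $1$ if $g=g'$ and to $0$ otherwise. So $\pi_0(j)$ is a split injection of $\pi_0(R)$-modules. The cofiber $N$ of $j$ is therefore even, and $\pi_0(N)$ is projective of rank $m-|G|<m$. The underlying $R$-module of $N$ is thus finitely generated projective.

\textit{Step 2: Comparing tensor powers.}
For every $k$, the $\Sigma_k$-equivariant map $(R\otimes F)^{\otimes_Rk}\to N^{\otimes_Rk}$ is a composite of $k$ maps, each with fiber of the form $R[G]\otimes_RM$. By \eqref{induced}, $C$ carries it to an equivalence. Exact functors commute with tensoring by finite spectra, so
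$$
C(N^{\otimes_Rk})\simeq C(R)\otimes F^{\otimes k}\simeq C(R)\otimes_\MUP(\MUP\otimes F)^{\otimes_\MUP k}.
$$
The $\MUP$-module $\MUP\otimes F$ is free of rank $m$. We obtain a $\Sigma_k$-equivariant isomorphism
\begin{equation}\label{compare}
\pi_*C(N^{\otimes_Rk})\cong\pi_*C(R)\otimes_\Z(\Z^m)^{\otimes k}.
\end{equation}

\textit{Step 3: Applying the symmetrizer.}
Let $k,h,c$ be given by Lemma \ref{young} for this $m$ and some prime $p$. Assume for now that $h$ is invertible in $\pi_0(R)$. Then $e=c/h$ is an idempotent endomorphism of $N^{\otimes_Rk}$ in the homotopy category of $\Mod_R(\Sp^{\mathrm BG})$. By Lemma \ref{young}(b), it acts as zero on
$$
\pi_*(N^{\otimes_Rk})\cong\pi_0(N)^{\otimes k}\otimes_{\pi_0(R)}\pi_*(R).
$$
So $1-e$ is both idempotent and invertible, which forces $e=0$. Consequently $e$ acts as zero on \eqref{compare}. On the right-hand side of \eqref{compare}, however, its image is
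$$
\pi_*C(R)\otimes_{\Z[1/h]}e\big((\Z[1/h]^m)^{\otimes k}\big),
$$
and the second factor is a nonzero free $\Z[1/h]$-module by Lemma \ref{young}(c). Hence $C(R)=0$.

\textit{Step 4: Removing denominators.}
Keep $m$ fixed and let $p$ vary. No prime divides all of the resulting integers $h$, so finitely many of them, $h_1,\dots,h_s$, generate the unit ideal of $\Z$. Then $R$ is equivariantly the finite limit of the rings $R_I=R[h_i^{-1}:i\in I]$, for $\emptyset\ne I\subseteq\{1,\dots,s\}$. Steps 2 and 3 apply to each $R_I$, with the same $F$ and the base change of $j$. So $C(R_I)=0$ for all $I$, and $C(R)=0$ by exactness.
\end{proof}

\section{Topological modular forms and real K-theory}

Throughout this section, $\mX$ is one of $\Mell$, $\Mbar$ and $\Spec(\mathrm{KU})/\mathrm C_2$. Its ring of functions is $\mathrm{TMF}$, $\mathrm{Tmf}$ or $\mathrm{KU}^{\mathrm{hC}_2}\simeq\mathrm{KO}$, respectively. Items \eqref{i3}--\eqref{i5} therefore take the following form.

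\begin{theorem}\label{tmf}
The map $\mX\to\Spec(\sO(\mX))$ induces an equivalence $\mX\simeq\Spec(\sO(\mX))^\evp$.
\end{theorem}

We use only the defining properties of the two elliptic stacks \cite{DFHH}, \cite{Ell2}. They are nonconnective spectral Deligne--Mumford stacks, regarded as spectral stacks through their functors of points. Their underlying classical stacks classify pointed irreducible genus one curves which are smooth, respectively at worst nodal. The structure sheaf assigns to an \'etale affine an even periodic ring, whose formal group is naturally that of the curve.

In all three cases $\mX^\heartsuit$ is quasi-compact with affine diagonal. So an \'etale cover by an affine is an even periodic atlas of $\mX$.

\subsection{Classical geometry}

The first lemma provides the group actions for Theorem \ref{key}, and the second will show that they are free.

\begin{lemma}\label{charts}
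The stack $\mX$ has a finite Zariski cover whose members and their intersections are all of the form $\Spec(R)/G$, with $R$ even periodic and $G$ finite.
\end{lemma}

\begin{proof}
Only the elliptic cases need an argument. It suffices to write the underlying classical opens as quotients of affine schemes by finite groups, since the structure sheaf can then be evaluated on these \'etale charts. We cover by the nonvanishing loci of the modular forms $3\Delta$, $2\Delta$ and, for $\Mbar$, also $c_4c_6$. These do cover, because $c_6^2=c_4^3\ne0$ on nodal curves. The nonvanishing locus of a section of a line bundle on an affine scheme is affine, so intersections need no separate treatment.

The first two opens are $Y(l)/\mathrm{GL}_2(\Z/l)$ for $l=3,4$, where $Y(l)$ is the affine scheme of elliptic curves with full level $l$ structure over $\Z[1/l]$ \cite[Corollary 4.7.2]{KM}.

Let $U$ be the third open, and let $T=\Spec(\Z[q,(1+1728q)^{-1}])$. The curve
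$$
y^2+xy=x^3-36qx-q
$$
has $c_4=-c_6=1+1728q$ and $\Delta=q(1+1728q)^2$. It therefore defines a section of the map $\Delta/c_6^2:U\to T$. This section is \'etale, since $U$ and $T$ are both smooth of relative dimension one over $\Z$. The automorphism $-1$ extends it to an \'etale map $T/\mathrm C_2\to U$, where $\mathrm C_2$ acts trivially on $T$. Over an algebraically closed field, a smooth or nodal curve with $c_4c_6\ne0$ is determined by $\Delta/c_6^2=1/(j-1728)$ and has automorphism group $\{\pm1\}$ \cite{Del}. So this \'etale map is an equivalence on groupoids of geometric points, and hence is an equivalence.
\end{proof}

Let $\mY=\mX\times\Spec(\MUP)$. This is a nonconnective spectral Deligne--Mumford stack. It has the even periodic \'etale charts $\Spec(R\otimes\MUP)$, where $\Spec(R)$ ranges over the \'etale charts of $\mX$.

\begin{lemma}\label{coordinates}
The stack $\mY^\heartsuit$ is a separated scheme. It carries two global functions $f_1,f_2$ whose nonvanishing loci are affine and cover it.
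\end{lemma}

\begin{proof}
By \ref{B2}, $\mY^\heartsuit$ classifies a point of $\mX^\heartsuit$ together with a coordinate $z$ on its formal group.

For $\Spec(\mathrm{KU})/\mathrm C_2$, it is the quotient of the affine scheme of coordinates on $\widehat{\mathbf G}_m$ by inversion. Inversion is $t\mapsto-t+t^2-\cdots$, which is not the identity over any nonzero ring. So the action is free, the quotient is an affine scheme, and we take $f_1=f_2=1$.

In the elliptic cases, choose Weierstrass functions $x,y$ locally on the base, and put $t=-x/y$. Every other choice is obtained by a rescaling $(x,y)\mapsto(u^2x,u^3y)$, followed by a substitution $(x,y)\mapsto(x+r,\,y+sx+w)$. The rescaling replaces $t$ by $u^{-1}t$. Since $x=t^{-2}+\cdots$ and $y=-t^{-3}+\cdots$, the substitution replaces $t$ by
$$
t+st^2+(r+s^2)t^3+(w+\text{terms not involving }w)\,t^4+\cdots.
$$
Solving successively for $u,s,r,w$, we find a unique choice of $x,y$ for which $z=t+e_5t^5+e_6t^6+\cdots$. By uniqueness, the local choices glue. Thus $\mY^\heartsuit$ is an open subscheme of
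$$
\Spec(\Z[a_1,a_2,a_3,a_4,a_6,e_5,e_6,\dots]),
$$
where the $a_i$ are the Weierstrass coefficients. For $\Mell$ it is the affine scheme $\{\Delta\ne0\}$, and we take $f_1=f_2=1$. For $\Mbar$ it is $\{\Delta\ne0\}\cup\{c_4\ne0\}$, and we take $f_1=\Delta$ and $f_2=c_4$.
\end{proof}

\subsection{Recovering the stack from its functions}

The next observation is needed only for $\mathrm{Tmf}$.

\begin{lemma}\label{two}
Let $A$ be an even $\E$-ring and let $f_1,f_2\in\pi_0(A)$. If the map
$$
A\to A[f_1^{-1}]\times_{A[(f_1f_2)^{-1}]}A[f_2^{-1}]
$$
is an equivalence, then $f_1$ and $f_2$ generate the unit ideal of $\pi_0(A)$.
\end{lemma}

\begin{proof}
Tensoring with the cofiber $A/f_1$ gives $A/f_1\simeq(A/f_1)[f_2^{-1}]$. So $f_2$ acts invertibly on $\pi_0(A/f_1)$. Since $\pi_{-1}(A)=0$, this group is $\pi_0(A)/(f_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmf}]
Put $B=\sO(\mY)$. We first show that the canonical map
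\begin{equation}\label{kunneth}
\sO(\mX)\otimes\MUP\to B
\end{equation}
is an equivalence. As functors of an open substack $\mU\subseteq\mX$, both $\sO(\mU)\otimes\MUP$ and $\sO(\mU\times\Spec(\MUP))$ take finite Zariski covers to finite limits. By Lemma \ref{charts}, it suffices to compare them for $\mU=\Spec(R)/G$, where the comparison map is that of Theorem \ref{key}. The quotient stack $\Spec(\pi_0(R\otimes\MUP))/G$ is open in $\mY^\heartsuit$, so it is a separated scheme by Lemma \ref{coordinates}. The action map is a base change of its diagonal, so the action is free. Theorem \ref{key} now shows that \eqref{kunneth} is an equivalence.

Next we compare $\mY$ with $\Spec(B)$. Let $\mY_1,\mY_2,\mY_{12}\subseteq\mY$ be the nonvanishing loci of $f_1$, $f_2$ and $f_1f_2$. A nonconnective spectral Deligne--Mumford stack is affine whenever its underlying classical stack is \cite[Corollary 1.4.7.3]{SAG}, so all three are affine. We have
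\begin{equation}\label{MV}
B\simeq\sO(\mY_1)\times_{\sO(\mY_{12})}\sO(\mY_2),
\end{equation}
and the associated long exact sequence lets us lift $f_1,f_2$ to $\pi_0(B)$. Inverting $f_i$ in \eqref{MV} gives $B[f_i^{-1}]\simeq\sO(\mY_i)$. Hence $\mY\to\Spec(B)$ identifies $\mY$ with the union of the two opens $\Spec(B[f_i^{-1}])$. In other words, $\mY(A)$ consists of those components of $\Map_\CAlg(B,A)$ on which $f_1,f_2$ generate the unit ideal of $\pi_0(A)$.

If $A$ is even, every map $B\to A$ has this property: tensor \eqref{MV} with $A$ over $B$ and apply Lemma \ref{two}. Together with \eqref{kunneth}, this shows that
$$
\mX(A)\times\Map_\CAlg(\MUP,A)\to\Map_\CAlg(\sO(\mX),A)\times\Map_\CAlg(\MUP,A)
$$
is an equivalence for all even $A$. So $\mX(A)\simeq\Map_\CAlg(\sO(\mX),A)$ for every even $A$ which admits an $\E$-map from $\MUP$.

Finally, let $A$ be any even periodic ring. By \ref{B1}, the map $A\to A\otimes\MUP$ is faithfully flat, and every term of its \v Cech nerve is even and admits a map from $\MUP$. Descent gives $\mX(A)\simeq\Map_\CAlg(\sO(\mX),A)$. Lemma \ref{criterion} finishes the proof, and with it the proof of Theorem \ref{main}.
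\end{proof}

\begin{remark}
For $\Mell$ and $\Spec(\mathrm{KU})/\mathrm C_2$ we have $f_1=f_2=1$, so $\mY\simeq\Spec(B)$ and the evenness of $A$ plays no role. The last two paragraphs of the proof then apply to all complex periodic $A$. Since $\mX$ maps to $\mM$, this also proves the stronger equivalences
$$
\Mell\simeq\Spec(\mathrm{TMF})\times\mM,\qquad\Spec(\mathrm{KU})/\mathrm C_2\simeq\Spec(\mathrm{KO})\times\mM
$$
of \cite{Gre} and \cite{BDL}. For $\Mbar$ it matters that two functions suffice. The ring $L_2\MUP$ of Remark \ref{height} shows that Lemma \ref{two} fails for three.
\end{remark}

\end{document}
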